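\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\mad}{{\rm mad}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that sparse signed graphs map to $(K_6,M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(K_6,M)$ be the signed complete graph on six vertices whose negative edges form a perfect matching. Naserasr, \v{S}krekovski, Wang and Xu proved that every signed simple graph of maximum average degree less than $\frac{14}{5}$ has a homomorphism to $(K_6,M)$, and that this constant cannot be increased. We give a short, self-contained proof. Signs are replaced by arbitrary labels from $\Z_6$, so that a colored subgraph can be contracted to a single vertex. It follows that a minimum counterexample has no vertex of degree $3$ adjacent to a vertex of degree $2$, and one discharging rule finishes the proof.

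With one more reducible configuration, the same argument shows that signed planar graphs of girth at least $6$ map to $(K_6,M)$. The original theorem gives this for girth at least $7$.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and, unless stated otherwise, simple. A \emph{signed graph} $(G,\sigma)$ is a graph in which every edge is declared positive or negative. The \emph{sign} of a closed walk is the product of the signs along it. \emph{Switching} at a set $X$ of vertices reverses the sign of every edge with exactly one end in $X$; this changes the sign of no closed walk.

A \emph{homomorphism} of $(G,\sigma)$ to $(H,\pi)$ is a map $V(G)\to V(H)$ that preserves adjacency and the signs of closed walks. If there is one, we say that $(G,\sigma)$ \emph{maps to} $(H,\pi)$. To find one, it suffices to switch in $(G,\sigma)$ and then give a map that sends each edge to an edge of the same sign.

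For $X\subseteq V(G)$, let $e(X)$ be the number of edges of the induced subgraph $G[X]$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2e(X)/|X|$ over nonempty sets $X$. Charpentier, Naserasr and Sopena \cite{CNS} studied which bounds on $\mad(G)$ force a homomorphism to a fixed signed graph. When the target is $K_4$ with one negative edge, they showed that the optimal bound is $\frac{18}{7}$. This paper concerns the target $(K_6,M)$, in which the negative edges are those of a perfect matching $M$.

\section{Homomorphism to $(K_6,M)$}

\subsection{Chromatic number and circular coloring}

The targets $(K_{2k},M)$ are of interest because they encode ordinary coloring: from a graph $G$ one can build a signed bipartite graph that maps to $(K_{2k},M)$ exactly when $G$ is $k$-colorable, for $k\geq 3$ \cite{NRS,NSWX}. Naserasr, \v{S}krekovski, Wang and Xu \cite{NSWX} determined the optimal bound on the maximum average degree for each of these targets. For $k\geq 4$ it is $3$, and their proof is already short. The difficult case is $k=3$.

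Collapsing each edge of $M$ to a negative loop turns a homomorphism to $(K_6,M)$ into a circular $3$-coloring in the sense of Naserasr, Wang and Zhu \cite{NWZ}. For this weaker kind of coloring, Beaudou, Haxell, Nurse, Sen and Wang \cite{BHNSW} proved by the potential method that a critical signed graph on $n$ vertices has at least $\frac{3n-1}{2}$ edges. Their work is the closest to ours in method. A circular $3$-coloring need not lift to $(K_6,M)$, however, because the edges sent to a loop may contain an odd cycle.

\subsection{Mapping to $(K_6,M)$}

Our purpose is to give a short proof of the main theorem of \cite{NSWX}.

\begin{theorem}[\cite{NSWX}]\label{thm:main}
If $\mad(G)<\frac{14}{5}$, then $(G,\sigma)$ maps to $(K_6,M)$ for every signature $\sigma$. The conclusion fails for some signed graph with $\mad(G)=\frac{14}{5}$.
\end{theorem}

The proof in \cite{NSWX} develops list-coloring lemmas for trees, paths and cycles over a target with twelve vertices, excludes an infinite family of configurations, and uses two discharging arguments. Most of that work deals with vertices of degree $3$ that have a neighbor of degree $2$. We strengthen the induction hypothesis so that such vertices do not occur at all. We color with $\Z_6$, allow arbitrary labels from $\Z_6$ on the edges, and require a certain set of edges to form a forest. The labels let us contract a colored subgraph to one vertex. The forest condition survives contraction, and it provides the lift to $(K_6,M)$.

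Several ingredients come from earlier work. For signed graphs, our colorings without the forest condition are the circular $3$-colorings of \cite{NWZ}. The potential method is that of Kostochka and Yancey \cite{KY}. Allowing all group labels in order to make contraction possible is the idea behind group connectivity and group coloring \cite{JLPT}; Cranston and Li \cite{CL} used it for circular flows. The configurations excluded by Lemma~\ref{lem:degree} appear in both \cite{NSWX} and \cite{BHNSW}, and the example in Proposition~\ref{prop:tight} is from \cite{NSWX}. No result of these papers is assumed in our proofs.

Section~\ref{sec:prelim} introduces the colorings, and Section~\ref{sec:proof} proves the first assertion of Theorem~\ref{thm:main}. Section~\ref{sec:tight} proves the second assertion and then gives a strengthening, with an application to planar graphs.

\section{Preliminary}\label{sec:prelim}

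\subsection{Good colorings}

A \emph{gain function} on a graph $G$ assigns to each ordered pair $(u,v)$ of adjacent vertices an element $g(u,v)\in\Z_6$, with $g(v,u)=-g(u,v)$. Put $I=\{-1,0,1\}\subset\Z_6$. Given $f\colon V(G)\to\Z_6$, the \emph{error} of the edge $uv$ is
\[
f(v)-f(u)-g(u,v).
\]
Reversing the edge only negates its error. An edge of error $0$ is \emph{exact}. We call $f$ a \emph{good coloring} of $(G,g)$ if
\begin{center}
every error lies in $I$, and the exact edges form a forest.
\end{center}
A good coloring remains good when it is restricted to a subgraph or when a constant is added to it. A graph $G$ is \emph{good} if $(G,g)$ has a good coloring for every gain function $g$.

\begin{lemma}\label{lem:lift}
If $G$ is good, then $(G,\sigma)$ maps to $(K_6,M)$ for every signature $\sigma$.
\end{lemma}

\begin{proof}
Take $\Z_3\times\{0,1\}$ as the vertex set of $K_6$, with $M$ joining $(i,0)$ to $(i,1)$. Give gain $3$ to the positive edges of $G$ and gain $0$ to the negative edges, and let $f$ be a good coloring. Switch at the vertices where $f$ is odd. An edge $uv$ is now positive if and only if $f(u)+f(v)+g(u,v)$ is odd, that is, if and only if its error is $\pm1$. So the negative edges are now precisely the exact edges. Since all gains are multiples of $3$, these are also precisely the edges $uv$ with $f(u)\equiv f(v)\pmod 3$.

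Let $b\colon V(G)\to\{0,1\}$ be a proper coloring of the forest of exact edges. The map $v\mapsto(f(v)\bmod 3,\,b(v))$ sends negative edges to edges in $M$, and positive edges to edges outside $M$.
\end{proof}

\subsection{Extending a coloring}

Let $f$ be a good coloring of an induced subgraph of $(G,g)$, and let $v$ be an uncolored vertex. Each colored neighbor $u$ of $v$ \emph{proposes} the color $f(u)+g(u,v)$ to $v$. A color $c$ is \emph{safe} for $v$ if $c-p\in I$ for every proposed color $p$, and at most one neighbor proposes $c$ itself. Giving $v$ a safe color keeps the coloring good, since it attaches $v$ by at most one exact edge.

\begin{observation}\label{obs:safe}
A vertex with no colored neighbor has six safe colors, and a vertex with exactly one has three. A vertex with exactly two colored neighbors, proposing $p$ and $q$, has two safe colors if $p-q\in I$, and has at least one unless $p-q=3$.
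\end{observation}

Indeed, in the last situation the safe colors are $p\pm1$ if $q=p$; they are $p$ and $q$ if $q=p\pm1$; and the color between $p$ and $q$ is safe if $q=p\pm2$.

Suppose that $w$ has degree $2$, with neighbors $v$ and $z$, and that of these three vertices only $z$ is colored. Exactly one color at $v$ would make the two proposals to $w$ differ by $3$, namely
\begin{equation}\label{eq:block}
f(z)+g(z,w)+g(w,v)+3.
\end{equation}
We say that $w$ \emph{blocks} this color at $v$. If $v$ receives any other color, then $w$ has a safe color.

For a nonempty set $Y\subseteq V(G)$, let $G/Y$ be obtained by deleting the edges inside $Y$ and identifying $Y$ to a new vertex $y^*$. Call $Y$ \emph{closed} if no vertex outside $Y$ has two neighbors in $Y$. In that case $G/Y$ is simple.

\begin{lemma}\label{lem:contract}
If $Y$ is closed and $G/Y$ is good, then, for any gain function on $G$, every good coloring of $G[Y]$ extends to a good coloring of $G$.
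\end{lemma}

\begin{proof}
Let $f$ be a good coloring of $(G[Y],g)$. For each edge $uv$ with $u\in Y$ and $v\notin Y$, give the corresponding edge of $G/Y$ the gain $g'(y^*,v)=f(u)+g(u,v)$. Keep the other gains. Take a good coloring $f'$ of $(G/Y,g')$, and add a constant so that $f'(y^*)=0$. Color $Y$ by $f$ and the rest of $G$ by $f'$. Every edge then has the same error as it had in $G[Y]$ or in $G/Y$. A cycle of exact edges would either lie in $G[Y]$ or give a nonempty closed trail of exact edges in $G/Y$, and both are impossible.
\end{proof}

\section{Mapping signed graphs to $(K_6,M)$}\label{sec:proof}

By Lemma~\ref{lem:lift}, the first assertion of Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:good}
Every graph with maximum average degree less than $\frac{14}{5}$ is good.
\end{theorem}

Define the \emph{potential} of a vertex set $X$ by
\[
\rho(X)=7|X|-5e(X).
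\]
The hypothesis says exactly that every nonempty set has potential at least $1$. Let $G$ be a counterexample with the least number $n$ of vertices, and fix a gain function $g$ for which it has no good coloring. A \emph{$2$-vertex} is a vertex of degree $2$. We write $d(v)$ for the degree of $v$ and $t(v)$ for the number of $2$-vertices adjacent to $v$.

\subsection{Reducible configurations}

\begin{lemma}\label{lem:degree}
Every vertex $v$ satisfies $3d(v)-2t(v)\geq 6$. In particular, $G$ has minimum degree at least $2$ and no adjacent $2$-vertices.
\end{lemma}

\begin{proof}
Let $W$ be an independent set of $2$-vertices adjacent to $v$, and put $s=d(v)-|W|$. We claim that $3s+|W|\geq6$. If not, then $s\leq1$. Take a good coloring of $G-v-W$. The vertex $v$ has $6-3s>|W|$ safe colors, and each vertex of $W$ blocks one color. So we can color $v$ and then $W$, a contradiction.

The claim with $|W|=1$ shows that a neighbor of a $2$-vertex has degree at least $3$. Hence the $2$-vertices are independent, and we may take $W$ to consist of all those adjacent to $v$. This gives the inequality.
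\end{proof}

\begin{lemma}\label{lem:gap}
If $X\subseteq V(G)$ and $2\leq|X|\leq n-2$, then $\rho(X)\geq7$.
\end{lemma}

\begin{proof}
Suppose that $\rho(X)\leq6$. As long as some vertex outside the set has two neighbors in it, add that vertex to the set. Each step lowers the potential by at least $3$. As potentials are positive, there is at most one step. We obtain a closed set $Y$ with $2\leq|Y|\leq n-1$ and $\rho(Y)\leq6$.

In $G/Y$, sets avoiding $y^*$ keep their potential, and a set $Z\cup\{y^*\}$ with $Z\subseteq V(G)\setminus Y$ has potential
\[
\rho(Z\cup Y)-\rho(Y)+7\geq 1.
\]
Thus both $G[Y]$ and $G/Y$ are good, by the minimality of $n$. Now Lemma~\ref{lem:contract} gives a good coloring of $(G,g)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
No vertex of degree $3$ is adjacent to a $2$-vertex.
\end{lemma}

\begin{proof}
Suppose that $v$ has neighbors $w,x,y$, where $d(w)=2$. By Lemma~\ref{lem:degree}, $x$ and $y$ have degree at least $3$. Hence $n\geq5$, as otherwise $v,x,y$ would all be adjacent to $w$. A triangle has potential $6$, so $xy\notin E(G)$ by Lemma~\ref{lem:gap}.

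Let $G'$ be $G-v-w$ with a new edge $xy$ of gain $g(x,v)+g(v,y)$ from $x$ to $y$. By Lemma~\ref{lem:gap}, a set containing both $x$ and $y$ has potential at least $7-5$ in $G'$. Other sets keep their potential. So $G'$ has a good coloring $f$, which is also a good coloring of $G-v-w$. The colors proposed to $v$ by $y$ and by $x$ differ by
\[
f(y)-f(x)-g(x,v)-g(v,y).
\]
This is the error of the new edge, so it lies in $I$. By Observation~\ref{obs:safe}, $v$ has two safe colors, and $w$ blocks at most one of them. We can therefore color $v$ and then $w$, a contradiction.
\end{proof}

\subsection{Discharging method}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Give each vertex $v$ the charge $5d(v)-14$. The total is $-2\rho(V(G))<0$. Let every $2$-vertex take $2$ from each of its neighbors. By Lemma~\ref{lem:degree}, a $2$-vertex ends with charge $0$. By Lemma~\ref{lem:three}, a vertex of degree $3$ keeps its charge $1$. By Lemma~\ref{lem:degree} again, a vertex $v$ of degree at least $4$ ends with
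\[
5d(v)-14-2t(v)\geq 2d(v)-8\geq0.
\]
So the total is nonnegative, a contradiction.
\end{proof}

\section{Tightness and planarity}\label{sec:tight}

\subsection{Tightness}

The following example completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}[\cite{NSWX}]\label{prop:tight}
The signed graph with positive edges $uv$, $uw$, $vw$, $ux$, $vx$, $wy$ and negative edge $xy$ has maximum average degree $\frac{14}{5}$ and does not map to $(K_6,M)$.
\end{proposition}

\begin{proof}
The graph has five vertices and seven edges. It contains no $K_4$, so its subgraphs on at most four vertices have average degree at most $\frac52$. This proves the first claim.

Suppose that there is a homomorphism, and let $c(z)$ be the edge of $M$ that covers the image of a vertex $z$. An edge has a negative image exactly when $c$ agrees on its ends. A positive triangle of $(K_6,M)$ contains no edge of $M$, so $c$ takes all three values on each of the triangles $uvw$ and $uvx$. Hence $c(w)=c(x)$. It follows that $uw$ and $ux$ have images of the same sign, and so do $yw$ and $yx$. Thus the negative cycle $uwyx$ has a positive image, a contradiction.
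\end{proof}

\subsection{Application to planar graphs}

This subsection is not needed for Theorem~\ref{thm:main}. We show that one further reduction allows average degrees approaching $3$. Under the hypothesis of the next theorem, \cite{BHNSW} gives a circular $3$-coloring for every signature; by Lemma~\ref{lem:lift} we obtain a homomorphism to $(K_6,M)$.

\begin{theorem}\label{thm:strong}
If $2e(X)\leq3|X|-2$ for every nonempty $X\subseteq V(G)$, then $G$ is good.
\end{theorem}

\begin{proof}
Use the potential $\rho'(X)=3|X|-2e(X)$, which is at least $2$ on nonempty sets. Let $(G,g)$ be a counterexample with the least number $n$ of vertices. The proof of Lemma~\ref{lem:degree} is unchanged. The proof of Lemma~\ref{lem:gap} now gives
\begin{equation}\label{eq:gap}
\rho'(X)\geq4\qquad\text{whenever }2\leq|X|\leq n-2.
\end{equation}
Indeed, starting from potential at most $3$, each added vertex lowers the potential by at least $1$, so there is again at most one step; and in $G/Y$ we have $\rho'(Z\cup Y)-\rho'(Y)+3\geq2$. The proof of Lemma~\ref{lem:three} also applies, because a triangle has potential $3$ and the new edge leaves potential at least $4-2$.

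Give each vertex $v$ the charge $d(v)-3$, for a total of $-\rho'(V(G))<0$. Let every $2$-vertex take $\frac12$ from each neighbor. By Lemmas~\ref{lem:degree} and~\ref{lem:three}, the final charge of $v$ can be negative only if $d(v)=4$ and $t(v)=3$. Fix such a vertex $v$. Since $n\geq5$, \eqref{eq:gap} shows that $G$ has no triangle.

Let $w_1,w_2,w_3$ be the $2$-vertices adjacent to $v$, let $x$ be the fourth neighbor of $v$, and let $z_i$ be the other neighbor of $w_i$. Put $H=G-\{v,w_1,w_2,w_3\}$. Each $z_i$ lies in $H$ and differs from $x$. For a good coloring $f$ of $H$, let $r_i$ be the color that $w_i$ blocks at $v$ minus the color that $x$ proposes to $v$. By \eqref{eq:block},
\[
r_i=f(z_i)-f(x)+h_i,
\]
where $h_i$ does not depend on $f$. The coloring extends to $G$ unless all three safe colors of $v$ are blocked. So it suffices to find $f$ with $\{r_1,r_2,r_3\}\neq I$.

\medskip
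\noindent\textbf{Case 1:} some $z_i$ is not adjacent to $x$. Add to $H$ the edge $xz_i$, with gain $3-h_i$ from $x$ to $z_i$. By \eqref{eq:gap} all potentials remain at least $2$, so the new graph has a good coloring. In it $r_i-3\in I$, and hence $r_i\notin I$.

\medskip
\noindent\textbf{Case 2:} every $z_i$ is adjacent to $x$. The $z_i$ are distinct: if, say, $z_1=z_2$, then $\{v,x,w_1,w_2,z_1\}$ has potential at most $3$ and misses both $w_3$ and a third neighbor of $x$, contrary to \eqref{eq:gap}. Also, $z_1$ and $z_2$ have no common neighbor $y\neq x$ in $H$. Otherwise $\{v,x,w_1,w_2,z_1,z_2,y\}$ would have potential at most $3$ and would miss both $w_3$ and $z_3$ (here $y\neq z_3$ as there is no triangle).

Since $G$ has no triangle, it follows that $Y=\{z_1,x,z_2\}$ induces a path and is closed in $H$. We have $\rho'(Y)=5$, so by \eqref{eq:gap} every set containing $y^*$ has potential at least $4-5+3=2$ in $H/Y$. Thus $H/Y$ is good, and by Lemma~\ref{lem:contract} every good coloring of the path extends to $H$. Once $x$ is colored, the colors of $z_1$ and $z_2$ can be chosen independently, giving three possible values for each of $r_1$ and $r_2$. If one of these values lies outside $I$, choose it. Otherwise choose $r_1=r_2=0$. Either way $\{r_1,r_2,r_3\}\neq I$.
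\end{proof}

In a planar or projective-planar graph of girth at least $6$, Euler's formula gives $2e(X)\leq3|X|-3$ for every nonempty $X$. Theorem~\ref{thm:strong} and Lemma~\ref{lem:lift} therefore yield the following.

\begin{corollary}
Every signed planar or projective-planar graph of girth at least $6$ maps to $(K_6,M)$.
\end{corollary}

For planar graphs, \cite{NSWX} obtained this with girth $7$ and left open whether $7$ is optimal. With girth $6$, the weaker conclusion of circular $3$-colorability is proved in \cite{BHNSW}. The bipartite planar case is covered by Naserasr and Wang \cite{NW}, who need to bound only the lengths of negative cycles. We have not determined whether girth $5$ suffices for planar graphs.

\begin{thebibliography}{99}

\bibitem{BHNSW}
L.~Beaudou, P.~Haxell, K.~Nurse, S.~Sen and Z.~Wang.
Density of $3$-critical signed graphs.
arXiv:2309.04450.

\bibitem{CNS}
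C.~Charpentier, R.~Naserasr and \'E.~Sopena.
Homomorphisms of sparse signed graphs.
\emph{Electron. J. Combin.} 27(3) (2020), P3.6.

\bibitem{CL}
D.~W.~Cranston and J.~Li.
Circular flows in planar graphs.
\emph{SIAM J. Discrete Math.} 34 (2020), 497--519.

\bibitem{JLPT}
F.~Jaeger, N.~Linial, C.~Payan and M.~Tarsi.
Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties.
\emph{J. Combin. Theory Ser. B} 56 (1992), 165--182.

\bibitem{KY}
A.~Kostochka and M.~Yancey.
Ore's conjecture for $k=4$ and Gr\"otzsch's theorem.
\emph{Combinatorica} 34 (2014), 323--329.

\bibitem{NRS}
R.~Naserasr, E.~Rollov\'a and \'E.~Sopena.
Homomorphisms of signed graphs.
\emph{J. Graph Theory} 79 (2015), 178--212.

\bibitem{NSWX}
R.~Naserasr, R.~\v{S}krekovski, Z.~Wang and R.~Xu.
Mapping sparse signed graphs to $(K_{2k},M)$.
arXiv:2101.08619.

\bibitem{NW}
R.~Naserasr and Z.~Wang.
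Signed bipartite circular cliques and a bipartite analogue of Gr\"otzsch's theorem.
arXiv:2109.12618.

\bibitem{NWZ}
R.~Naserasr, Z.~Wang and X.~Zhu.
Circular chromatic number of signed graphs.
\emph{Electron. J. Combin.} 28(2) (2021), P2.44.

\end{thebibliography}

\end{document}
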